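\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathbf d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title{Solvability of the global relation for the $n$-component Gerdjikov--Ivanov equation on the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the Dirichlet problem for the $n$-component Gerdjikov--Ivanov equation on a finite interval, with initial and boundary data of any size. The problem is locally well posed in $H^1$, and its solution continues as long as the Neumann values are square integrable. For smooth data, the global relation of the Fokas method has a solution in $H^1(0,T)$ if and only if $T$ is smaller than the lifespan, and it then has exactly one. Nothing is assumed about the zeros of the spectral functions. The perturbation series of the Dirichlet to Neumann map has a positive radius of convergence, and it gives the true Neumann values on its whole open interval of convergence. The lifespan can be finite even for zero initial data. For zero boundary data it is infinite when the mass is at most $2\pi$, and this bound is sharp.

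\medskip
\noindent\textbf{Keywords:} Gerdjikov--Ivanov equation, Fokas unified method, global relation, Dirichlet to Neumann map, Riemann--Hilbert problem, blow-up.
\end{abstract}

\section{Introduction}

The $n$-component Gerdjikov--Ivanov (GI) equation for a row vector $q=(q_1,\dots,q_n)$ is
\begin{equation}\label{GI}
q_t=iq_{xx}+\cN(q),\qquad \cN(q)=(qq_x^\dagger)q+\tfrac i2|q|^4q,
\end{equation}
where $\dagger$ is the conjugate transpose. The scalar equation \cite{GI} is gauge equivalent to the derivative nonlinear Schr\"odinger (DNLS) equation. The case $n=2$ was studied in \cite{ZCH}. DNLS is globally well posed for large data on the line \cite{BP1} and on the circle \cite{BP2}. With homogeneous Dirichlet conditions, well-posedness was studied in \cite{HO2}, and solutions of negative energy blow up \cite{Tan,Wu}. With inhomogeneous data on the half-line, local well-posedness and small data global existence were proved in \cite{EGT}.

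The unified method of Fokas \cite{F} represents the solution of an initial-boundary value problem through a Riemann--Hilbert (RH) problem. The jump involves unknown boundary values, which are constrained by the global relation. For the cubic NLS equation this relation has been analyzed on the half-line \cite{FIS} and on the interval \cite{FI,LF}. For DNLS see \cite{L1,L2,XF}. In the scalar problems of \cite{FI,L1}, boundary values which satisfy the global relation are shown to produce a solution, under assumptions on the zeros of the spectral functions.

The closest work to ours is that of Zhu, Xu and Fan \cite{ZXF}, who treat \eqref{GI} with $n=2$ on the interval by the $3\times3$ formalism of \cite{L3}. They assume that a solution exists and that four spectral functions have finitely many simple zeros, none on the contour. They derive an RH representation and, for vanishing initial data, a nonlinear integral system for the unknown boundary values. That system is solved as a formal power series. This leaves open whether the global relation has a solution, whether the solution is unique, and whether the series converges.

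We answer these questions for the Dirichlet problem on $0\le x\le L$, for every $n$, with the notation
\begin{equation}\label{data}
\begin{array}{lll}
\text{Initial datum:}&q(x,0)=q_0(x),&\\
\text{Dirichlet data:}&q(0,t)=g_0(t),&q(L,t)=f_0(t),\\
\text{Unknown Neumann values:}&q_x(0,t)=g_1(t),&q_x(L,t)=f_1(t).
\end{array}
\end{equation}
Let $T^*$ be the lifespan of the solution. The main result, Theorem \ref{main}, says that the global relation is solvable exactly for $T<T^*$, and then uniquely. It also says that $T^*$ can be finite only if $(g_1,f_1)$ leaves $L^2$. Theorem \ref{series} proves convergence of the series. Theorem \ref{life} shows that the restriction $T<T^*$ cannot be dropped, even in the setting $q_0=0$ of \cite{ZXF}. To our knowledge these results are new also for $n=1$. We do not treat the Neumann problem, and we do not use the integral formulas of \cite{ZXF}.

The proofs have three particular features.
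(i) Mass and energy do not control the $H^1$ norm of a large solution. We recover this control from an RH problem written so that it has no poles.
(ii) The $t$-part of the Lax pair contains $kq_x$, so the usual estimates on the real $k^2$-axis are not available for $L^2$ Neumann values. We work on shifted half-lines and return to the axis by analyticity.
(iii) For uniqueness we adapt the idea of the local Borg--Marchenko theorem \cite{Simon} to two coupled boundaries.

Section 2 contains the spectral analysis. Section 3 gives the RH problem and the resulting a priori bound. Section 4 is devoted to the Dirichlet to Neumann map. The local existence theory is proved in Appendix A.

\section{Spectral analysis}

Matrices of order $n+1$ are split into blocks of sizes $1$ and $n$. We write $[A]_1$ for the first column, $[A]_2$ for the other $n$ columns, and $|A|$ for the operator norm. Constants may depend on $n$ and $L$.

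\subsection{Lax pair}

Put $\lambda=k^2$, $\Lambda=\operatorname{diag}(1,-I_n)$ and $Q=\left(\begin{smallmatrix}0&q\\q^\dagger&0\end{smallmatrix}\right)$. As for $n=2$ \cite{ZCH,ZXF}, block multiplication shows that \eqref{GI} is the compatibility condition of $\psi_x=U\psi$, $\psi_t=V\psi$, where
\begin{equation}\label{lax}
\begin{aligned}
U&=-i\lambda\Lambda-kQ\Lambda+\tfrac i2Q^2\Lambda
=\begin{pmatrix}-i\lambda+\frac i2|q|^2&kq\\-kq^\dagger&i\lambda-\frac i2q^\dagger q\end{pmatrix},\\
V&=-2i\lambda^2\Lambda-2k^3Q\Lambda+i\lambda\Lambda Q^2+ikQ_x-\tfrac12[Q_x,Q]+\tfrac i4Q^4\Lambda.
\end{aligned}
\end{equation}
Changing $k$ to $-k$ conjugates $U$ and $V$ by $\Lambda$. Hence the fundamental solutions below have diagonal blocks even in $k$ and off-diagonal blocks odd in $k$. In particular their norms depend only on $\lambda$.

\subsection{The gauge transformation}

Let $\rho=|q|^2$ and $p=\im(q_xq^\dagger)$, and define
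\[
r=\tfrac i2q_x^\dagger-\tfrac14\rho q^\dagger,\qquad
b=\tfrac i2q_t^\dagger+\tfrac i4\rho q_x^\dagger+\big(\tfrac12p-\tfrac14\rho^2\big)q^\dagger,
\]
\[
G_1=\begin{pmatrix}1&0\\ \frac{q^\dagger}{2ik}&I\end{pmatrix},\qquad
G_2=\begin{pmatrix}1&\frac q{2ik}\\0&I\end{pmatrix},\qquad G=G_1G_2.
\]
The substitution $\psi=G_1\tilde\psi$, used in \cite{ZXF} (compare \cite{PS}), replaces $U$ and $V$ by
\begin{equation}\label{akns}
\begin{pmatrix}-i\lambda&kq\\k^{-1}r&i\lambda\end{pmatrix},\qquad
\begin{pmatrix}-2i\lambda^2-iqr&k(2\lambda q+iq_x)\\k^{-1}(2\lambda r+b)&2i\lambda^2+irq\end{pmatrix}.
\end{equation}
The substitution $\psi=G\hat\psi$ replaces them by
\begin{align}
\hat U&=-i\lambda\Lambda+\begin{pmatrix}\frac{i}{2\lambda}qr&\frac1k\big(\frac i2q_x+\frac{(qr)q}{4\lambda}\big)\\[2pt] \frac1k r&-\frac{i}{2\lambda}rq\end{pmatrix},\label{Uhat}\\
\hat V&=-2i\lambda^2\Lambda+\begin{pmatrix}\frac i{2\lambda}qb&k\big(iq_x+\frac{iq_t-(qr)q}{2\lambda}+\frac{(qb)q}{4\lambda^2}\big)\\[2pt] k\big(2r+\frac b\lambda\big)&-\frac i{2\lambda}bq\end{pmatrix}.\label{Vhat}
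\end{align}
These identities do not use \eqref{GI}. Thus \eqref{Vhat} holds at an endpoint for any trial value of $q_x$.

\subsection{Conservation laws and local solutions}

For a solution, the compatibility of \eqref{akns} gives $b=-ir_x$ and
\[
q_t=iq_{xx}-2i(qr)q,\qquad r_t=-ir_{xx}+2i(qr)r,
\]
which is the vector form of the system of Hayashi and Ozawa \cite{HO1}. It follows that $(qr)_t=i(q_xr-qr_x)_x$ and $(q_xr)_t=(q_tr+q_xb+i(qr)^2)_x$. Put
\[
P=2\re(qr)=p-\tfrac12\rho^2,\qquad \cE=2\im(q_xr)=|q_x|^2-\tfrac12\rho p,\qquad E=\int_0^L\cE\,dx.
\]
Since $\im(qr)=\rho_x/4$, the laws for mass, momentum and energy are
\begin{equation}\label{cons}
\rho_t+\big(2P+\tfrac12\rho^2\big)_x=0,\quad
P_t+\big(2\cE-\tfrac12\rho_{xx}\big)_x=0,\quad
\cE_t=2\im\big(q_tr+q_xb+i(qr)^2\big)_x.
\end{equation}

A \emph{datum} is a triple $\dd=(q_0,g_0,f_0)$ with $q_0\in H^1(0,L)$, $g_0,f_0\in H^1_{\rm loc}[0,\infty)$, $g_0(0)=q_0(0)$ and $f_0(0)=q_0(L)$. Restrictions of data to $[0,T]$ form a Banach space $\cD_T$ with norm $\|q_0\|_{H^1}+\|g_0'\|_2+\|f_0'\|_2$. A datum is \emph{regular} if it is smooth and $g_0'(0)$, $f_0'(0)$ are the endpoint values of $iq_0''+\cN(q_0)$.

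Let $\cL=\partial_t-i\partial_x^2$. Let $X_T$ be the completion of $C^\infty([0,L]\times[0,T])$ in the norm
\[
\|u\|_{L^\infty_tH^1_x}+\|u_x\|_{L^4_{x,t}}+\|\cL u\|_{L^2_{x,t}}+\sum_{x=0,L}\big(\|u_t(x,\cdot)\|_2+\|u_x(x,\cdot)\|_2\big).
\]
Its elements are functions in $C([0,T];H^1)$. Their Neumann values lie in $L^2(0,T)$ and are determined by Green's formula. Classical solutions belong to $X_T$.

\begin{proposition}\label{lwp}
\begin{enumerate}
\item[(a)] Each datum has a unique maximal solution, with $q\in X_T$ for all $T<T^*=T^*(\dd)\in(0,\infty]$. If $T^*<\infty$, then $\|q(t)\|_{H^1}\to\infty$ as $t\uparrow T^*$.
\item[(b)] The set $\{T^*>T\}$ is open in $\cD_T$, and $\dd\mapsto q\in X_T$ is real analytic on it.
\item[(c)] There is $C_0\ge1$ such that, if $T\le\min\{1,(C_0K)^{-8}\}$, this map is defined and $C_0$-Lipschitz on the ball $\|\dd\|_{\cD_T}\le K$.
\item[(d)] Regular data are dense in $\cD_T$. For such data and $T<T^*$ one has $q\in L^\infty_tH^3_x$, $q_t\in L^\infty_tH^1_x$ and $g_1,f_1\in H^1(0,T)$.
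\end{enumerate}
\end{proposition}

The proof is in Appendix A. By (b) and (d), the integrated mass and energy identities from \eqref{cons} hold for every solution.

\subsection{The eigenfunctions}

At a fixed time, let $Y(x,y,k)$ solve $Y_x=UY$ with $Y(y,y,k)=I$. It is entire in $k$. Put $\hat Y=G(x)^{-1}YG(y)$.

\begin{lemma}\label{Y}
For $|\lambda|\le R$ one has $|Y|\le C(R,\|q\|_2)$. For $|k|\ge1$, both $Y$ and $\hat Y$ equal
\begin{equation}\label{Yas}
e^{-i\lambda(x-y)\Lambda}+O\big(|k|^{-1}e^{|\im\lambda||x-y|}\big).
\end{equation}
In the diagonal blocks of $\hat Y$, the factor $|k|^{-1}$ improves to $|\lambda|^{-1}$. The constants depend only on $\|q\|_{H^1}$.
\end{lemma}

\begin{proof}
The first bound is Gronwall's inequality for \eqref{lax}. By \eqref{Uhat}, the $L^1$ norm of $\hat U+i\lambda\Lambda$ is $O(|\lambda|^{-1})$ in the diagonal blocks and $O(|k|^{-1})$ in the others. Iterating the Volterra equation gives the claims for $\hat Y$. Finally $G^{\pm1}=I+O(|k|^{-1})$.
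\end{proof}

\subsection{The global relation}

Fix a datum and trial functions $g_1,f_1\in L^2(0,T)$. Let $s(k)$ be the matrix $Y(L,0,k)$ for $q_0$. Let $S(t,k)$ and $S_L(t,k)$ solve $\psi_t=V\psi$, $\psi(0)=I$, with $(q,q_x)$ replaced by $(g_0,g_1)$ and $(f_0,f_1)$ respectively. Up to inversion and elementary factors, these are the spectral functions of \cite{ZXF}. Set
\begin{equation}\label{c}
c(t,k)=S_L(t,k)\,s(k)\,S(t,k)^{-1}.
\end{equation}
If $g_1,f_1$ are the Neumann values of a solution, then
\begin{equation}\label{mono}
c(t,k)=Y(L,0,k)\quad\text{at time }t.
\end{equation}
For regular data this is the compatibility of the Lax pair, and the general case follows by approximation.

We say that $(g_1,f_1)$ \emph{satisfies the global relation on $[0,T]$} if, for some $C$,
\begin{equation}\label{GR}
|c(T,k)|\le Ce^{C|\lambda|},\qquad k\in\C.
\end{equation}
The usual formulation \cite{FI,LF} asks that $c(T,k)$ have the asymptotics of a transfer matrix, as in \eqref{Yas}. That requirement implies \eqref{GR} and holds for true Neumann values. So Theorem \ref{main} is valid for either formulation.

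\section{The Riemann--Hilbert problem}

Poles enter the usual RH problem when eigenfunctions are divided by spectral functions. On a finite interval the eigenfunctions are entire, and the division can be avoided.

\begin{theorem}\label{RH}
Let $0\le x\le L$, $0\le t<T^*$ and $J=e^{-i\lambda(x-L)\Lambda}c(t,k)e^{i\lambda x\Lambda}$. There is exactly one pair of matrix functions $M_\pm(k)$ such that
\begin{itemize}
\item $M_\pm$ are entire in $k$;
\item $([M_+]_1,[M_-]_2)=([M_-]_1,[M_+]_2)\,J$ for $\lambda\in\R$;
\item $M_\pm=I+O(1/k)$ as $k\to\infty$ with $\pm\im\lambda\ge0$.
\end{itemize}
For $x<L$, the solution of \eqref{GI} is $q(x,t)=2i\lim k(M_+)_{12}$, where $\lambda=i\kappa$ and $\kappa\to+\infty$.
\end{theorem}

\begin{proof}
Let $A=Y(x,0,k)e^{i\lambda x\Lambda}$ and $B=Y(x,L,k)e^{i\lambda(x-L)\Lambda}$. Then $A=BJ$ by \eqref{mono}. By Lemma \ref{Y},
\begin{equation}\label{M}
M_+=([A]_1,[B]_2),\qquad M_-=([B]_1,[A]_2)
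\end{equation}
is a solution. Another solution gives entire matrices with $A'=B'J$. Then $W=A'A^{-1}=B'B^{-1}$ is entire and $M'_\pm=WM_\pm$. Hence $W\to I$ at infinity, so $W=I$.

For $\lambda=i\kappa$, the $x$-part gives
\[
(M_+)_{12}(x)=-k\int_x^Le^{-2\kappa(y-x)-\frac i2\int_x^y\rho}\,q(y)(M_+)_{22}(y)\,dy.
\]
Since $(M_+)_{22}\to I$ uniformly, the formula for $q$ follows.
\end{proof}

The same problem yields a bound for the potential. Write $\Delta=Y(L,0,k)-e^{-i\lambda L\Lambda}$.

\begin{proposition}\label{apriori}
Let $2<\nu<\infty$. There is $\delta>0$ with the following property. If $q\in H^1(0,L)$ satisfies
\[
\|q\|_2\le K,\quad E\le K,\quad \|\Delta\|_{L^\nu(\R,d\lambda)}\le K,\quad |\Delta|\le\delta\ \text{ for real }\lambda\text{ with }|\lambda|\ge K,
\]
then $\|q\|_{H^1}\le C(K,\nu)$.
\end{proposition}

\begin{proof}
Define $M_\pm$ by \eqref{M}. Let $F_\pm$ be an entry of $M_\pm-I$, divided by $k$ if it lies in an off-diagonal block. Then $F_\pm$ is entire in $\lambda$. In its half-plane it is $O(|\lambda|^{-1/2})$, and $O(|\lambda|^{-1})$ in the off-diagonal case. So $F_\pm$ are the Cauchy projections of $F_+-F_-$.

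These projections are bounded on $L^\nu(|\lambda|^ad\lambda)$ for $-1<a<\nu-1$ \cite{HMW}. Taking $a=0$ and $a=\nu/2$, we get
\[
Z:=\|M_+-I\|_\nu+\|M_--I\|_\nu\le C_\nu\|M_+-M_-\|_\nu<\infty.
\]
On the real axis, $M_+-M_-=B(J-I)\Lambda$ and $|J-I|=|\Delta|$. For $|\lambda|\le K$, the first part of Lemma \ref{Y} bounds $B$ in terms of $K$. Therefore $Z\le C(K,\nu)+C_\nu\delta Z$. With $\delta=1/(2C_\nu)$, this bounds $Z$ uniformly in $x$. Cauchy's formula for $F_+$ and H\"older's inequality now give
\begin{equation}\label{Mk}
|M_+-I|\le C\kappa^{-1/\nu}\qquad(\lambda=i\kappa,\ \kappa>0,\ 0\le x\le L).
\end{equation}

For these $\lambda$, the $x$-part gives
\[
\partial_x(M_+)_{21}=-kq^\dagger(M_+)_{11}-\big(2\kappa+\tfrac i2q^\dagger q\big)(M_+)_{21}.
\]
Integrate over a subinterval $\mathcal I$ of length $1/\kappa$. By \eqref{Mk} and $\kappa^{1/2}\int_{\mathcal I}|q|\le K$, we find $\kappa^{1/2}|\int_{\mathcal I}q|\le C\kappa^{-1/\nu}$. Put $D=\|q_x\|_2$. Comparing $q$ with its mean over $\mathcal I$ gives
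\[
\|q\|_\infty\le C\kappa^{1/2-1/\nu}+\kappa^{-1/2}D,\qquad\kappa\ge1/L.
\]
If $D$ is large, choose $\kappa=D^{\nu/(\nu-1)}$. Then $\|q\|_\infty^2\le CD^{1-1/(\nu-1)}$, and
\[
D^2=E+\tfrac12\int_0^L\rho p\,dx\le K+\tfrac12\|q\|_\infty^2KD\le K+CD^{2-1/(\nu-1)}.
\]
This bounds $D$.
\end{proof}

\section{Non-linearizable boundary conditions}

The jump in Theorem \ref{RH} contains the unknown functions $g_1$ and $f_1$. We now show that they control the solution and that the global relation determines them. Throughout, $\tau=4\lambda^2$ and $\cF h(\tau)=\int e^{i\tau t}h(t)\,dt$.

\subsection{Asymptotics}

For a solution on $[0,T]$, let $h$ be the vector of the values of $q_x$ and $r$ at both endpoints, extended by zero to $t\in\R$.

\begin{lemma}\label{bound}
Consider a family of solutions, each on an interval $[0,T]$ with $T\le T_0$. Suppose that the norms $\|\dd\|_{\cD_T}$ are bounded and that the functions $h$ lie in a compact subset of $L^2(\R)$. Then $\sup_{t\le T}\|q(t)\|_{H^1}$ is bounded on the family.
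\end{lemma}

\begin{proof}
All constants below are uniform in $t$ and over the family. At the endpoints, $q$ is bounded and $q_t,q_x,r,b$ are bounded in $L^2$. By \eqref{cons}, $\|q(t)\|_2$ and $E(t)$ are bounded. For $\sigma\in\R$ put
\[
\omega(\sigma)=(1+|\sigma|)^{-1/2}+\Big(\int_\R\frac{|\cF h(\xi)|^2\,d\xi}{1+(|\sigma|-\frac12|\xi|^{1/2})^2}\Big)^{1/2}.
\]
The second term is bounded in $L^2\cap L^\infty$, so $\|\omega\|_4\le C$. Also $\omega(\sigma')\le C\omega(\sigma)$ for $|\sigma-\sigma'|\le1$. By compactness, $\omega\to0$ uniformly as $|\sigma|\to\infty$.

\emph{Step 1: the $t$-part on shifted half-lines.} Let $\lambda=\sigma+i\operatorname{sgn}\sigma$ with $|\sigma|$ large. Then $\tau=4\sigma^2-4+8i|\sigma|$, and
\begin{equation}\label{kernel}
\frac{|\lambda|^2}{|\xi\pm\tau|^2}\le\frac C{1+(|\sigma|-\frac12|\xi|^{1/2})^2},\qquad\xi\in\R.
\end{equation}
At either endpoint, take a solution of $\hat\psi_t=\hat V\hat\psi$ with $\hat\psi(0)=e_1+O(1/k)$, and write $\hat\psi=\alpha\binom1w$. By \eqref{Vhat}, as long as $|w|\le1$,
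\[
|w_t-i\tau w-2kr|\le\big(|k|^{-1}+|k||w|^2\big)\beta,\qquad
|\alpha_t/\alpha+2i\lambda^2|\le\big(|\lambda|^{-1}+|k||w|\big)\beta,
\]
where $\beta=\beta(t)$ is bounded in $L^2$.

On an initial time interval where $|w|\le1$, put $w_\infty=\sup|w|$ and $w_2=|k|\,\|w\|_{L^2}$. The kernel $e^{i\tau t}1_{t>0}$ has $L^1$ norm $O(|k|^{-2})$ and $L^2$ norm $O(|k|^{-1})$. In Duhamel's formula, estimate the term $2kr$ by Plancherel's theorem and \eqref{kernel}, and the other terms by Young's inequality. This gives the first of the bounds
\[
w_2\le C\omega+Cw_\infty w_2,\qquad w_\infty^2\le C|k|^{-2}+Cw_2.
\]
The second comes from integrating $\partial_t|w|^2$, since $\re(i\tau)<0$. As $\omega$ is small, a continuity argument gives $w_2\le C\omega$ and $w_\infty\le C\omega^{1/2}$ on all of $[0,T]$. Consequently
\[
\hat\psi(t)=e^{-2i\lambda^2t}\big(e_1+O(\omega^{1/2})\big).
\]
The same statement holds for $\psi$, because $G=I+O(1/k)$ at the endpoints. By Lemma \ref{Y} it applies to $Se_1$ and to $e^{i\lambda L}S_Lse_1$. The identity $cS=S_Ls$ then yields
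\begin{equation}\label{col1}
|[\Delta]_1|\le C(1+|c|)\,\omega(\sigma)^{1/2},\qquad\lambda=\sigma+i\operatorname{sgn}\sigma.
\end{equation}

On the conjugate half-lines, write a block of $n$ solutions as $\binom mI\alpha$, with $m$ a row and $\alpha$ an $n\times n$ matrix. Then
\begin{equation}\label{ricc}
m_t=\hat V_{12}+\hat V_{11}m-m\hat V_{22}-m\hat V_{21}m,\qquad
\alpha_t=(\hat V_{22}+\hat V_{21}m)\alpha.
\end{equation}
Now $\re(-i\tau)=-8|\sigma|$. The quantities $m_t+i\tau m-ikq_x$ and $\hat V_{22}+\hat V_{21}m-2i\lambda^2$ obey the two pointwise bounds above, with $m$ in place of $w$. The same argument gives
\begin{equation}\label{col2}
|[\Delta]_2|\le C(1+|c|)\,\omega(\sigma)^{1/2},\qquad\lambda=\sigma-i\operatorname{sgn}\sigma.
\end{equation}

\emph{Step 2: return to the real axis.} Fix $t$ and let $K_0=\sup_{\lambda\in\R}|c|$. This is finite by \eqref{mono} and Lemma \ref{Y}. The function $\log|c|$ is subharmonic in $\lambda$, and $\log|c|-L|\im\lambda|$ is bounded above. By the Phragm\'en--Lindel\"of principle, $|c|\le K_0e^{L|\im\lambda|}$.

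Consider the square $|\re\lambda-\sigma|\le1$, $|\im\lambda|\le1$. Each of $[\Delta]_1$, $[\Delta]_2$ is bounded on it by $C(1+K_0)$. On one horizontal side it satisfies \eqref{col1} or \eqref{col2}. That side has harmonic measure $1/4$ at the centre. The two-constants theorem gives
\[
|\Delta|\le C(1+K_0)\,\omega(\sigma)^{1/8},\qquad\lambda=\sigma,\quad|\sigma|\ge R.
\]
Choose $R$ so large that $C\omega^{1/8}\le\frac12$ for $|\sigma|\ge R$. For $|\sigma|\le R$, the mass bound and Lemma \ref{Y} give $|c|\le C$. Hence $K_0\le C+\frac12K_0$, and $K_0$ is bounded uniformly.

It follows that $\|\Delta\|_{32}\le C$, and that $\Delta\to0$ uniformly at infinity on the real axis. Proposition \ref{apriori} with $\nu=32$ completes the proof.
\end{proof}

The next lemma concerns trial functions, which are not assumed to come from a solution.

\begin{lemma}\label{unique}
Let the datum be regular and $0<T\le T_1$. Suppose that $(g_1,f_1)\in H^1(0,T_1)$ satisfies the global relation on $[0,T_1]$, and that $(\tilde g_1,\tilde f_1)\in H^1(0,T)$ satisfies it on $[0,T]$. Then the two pairs agree on $[0,T]$.
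\end{lemma}

\begin{proof}
We work in $\im\tau\ge\gamma_0$ with $\gamma_0$ large. Thus $\lambda$ is large and lies in the first or third quadrant.

\emph{Step 1: a reduced relation.} With $m=k\mu$, equation \eqref{ricc} becomes
\begin{equation}\label{mu}
\begin{split}
\mu_t={}&-i\tau\mu+\Big[iq_x+\frac{iq_t-(qr)q}{2\lambda}+\frac{(qb)q}{4\lambda^2}\Big]\\
&+\frac i{2\lambda}\big((qb)\mu+(\mu b)q\big)-\mu(2\lambda r+b)\mu.
\end{split}
\end{equation}
Impose $\mu(T)=0$. The bracket is bounded in $H^1(0,T)$, so its backward Duhamel integral is $O(\lambda^{-2})$ after one integration by parts. On $|\mu|\le C|\lambda|^{-2}$, the second line has Lipschitz constant $O(\lambda^{-1})$. By contraction there is a solution $\mu=O(\lambda^{-2})$, analytic in $\lambda$. Call it $\mu_0$ at $x=0$ and $\mu_L$ at $x=L$.

The block $\binom mI\alpha$ solves the $t$-part. The row $\alpha^\sharp(1,-m)$ solves the adjoint equation if $\alpha^\sharp_t=-\alpha^\sharp(\hat V_{11}-m\hat V_{21})$. With $\alpha(0)=I$ and $\alpha^\sharp(0)=1$, both factors are $O(|e^{2i\lambda^2T}|)$ at time $T$. Let $\hat s$ be the matrix $\hat Y(L,0,k)$ for $q_0$. Write \eqref{c} in the gauge $G$, and multiply it by the row for $x=L$ and the block for $x=0$, both at time $T$. Then \eqref{GR} gives
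\begin{equation}\label{Gamma}
\Gamma(\lambda):=k^{-1}\big(1,-k\mu_L(0)\big)\,\hat s\binom{k\mu_0(0)}I=O\big(e^{-T\im\tau+C|\lambda|}\big).
\end{equation}
For the first pair this argument is made with terminal time $T_1$. Moving the terminal condition to $T$ changes $\mu(0)$ by $O(e^{-T\im\tau})$, by Gronwall's inequality. So \eqref{Gamma} holds for both pairs with terminal time $T$.

\emph{Step 2: differences.} Put $h_0=g_1-\tilde g_1$ and $h_L=f_1-\tilde f_1$ on $[0,T]$, and extend them by zero. Put $\zeta_j=\mu_j-\tilde\mu_j$ for $j=0,L$. Both $r$ and $b$ are real affine in $q_x$, so \eqref{mu} gives
\[
\partial_t\zeta_j=-i\tau\zeta_j+ih_j+\lambda^{-1}h_j^{(1)}+\lambda^{-2}h_j^{(2)}+O\big(|\lambda|^{-3}|h_j|+|\lambda|^{-1}|\zeta_j|\big).
\]
Here $h_j^{(1)}$ and $h_j^{(2)}$ are independent of $\lambda$ and bounded pointwise by $C|h_j|$.

For $\gamma\ge\gamma_0$, let $\|\cdot\|_\gamma$ be the $L^2$ norm on the line $\im\tau=\gamma$, for either branch of $\lambda$. Let $H_\gamma=\|e^{-\gamma t}(h_0,h_L)\|_{L^2}$. Integrate the last equation backward from $T$, and note that $\|\lambda^{-2}\|_\gamma\le C$. Plancherel's theorem and the inequalities of Minkowski and Gronwall give $e^{-\gamma t}\|\zeta_j(t)\|_\gamma\le CH_\gamma$. Inserting this in the integral equation gives
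\begin{equation}\label{zeta}
\big\|\lambda\big(i\zeta_j(0)-\cF h_j\big)\big\|_\gamma\le CH_\gamma,
\end{equation}
with $C$ independent of $\gamma$.

With all functions taken at $t=0$,
\[
\Gamma-\tilde\Gamma=(\hat s_{11}-k\mu_L\hat s_{21})\zeta_0-\zeta_L(\hat s_{22}+k\hat s_{21}\tilde\mu_0).
\]
Now take $\lambda$ in the first quadrant. Put $z=e^{2i\lambda L}$ and $\Phi_\pm=ie^{i\lambda L}(\Gamma-\tilde\Gamma)(\pm\lambda)$. By Lemma \ref{Y} and \eqref{zeta},
\[
\Phi_+=\cF h_0-z\cF h_L+\lambda^{-1}\epsilon_+,\qquad
\Phi_-=z\cF h_0-\cF h_L+\lambda^{-1}\epsilon_-,\qquad
\|\epsilon_\pm\|_\gamma\le CH_\gamma.
\]

\emph{Step 3: separating the endpoints.} Define
\[
F_0=\frac{\Phi_+-z\Phi_-}{1-z^2},\qquad F_L=\frac{z\Phi_+-\Phi_-}{1-z^2}.
\]
On $\im\tau=\gamma$ we have $|\lambda|\ge\frac12\gamma^{1/2}$ and $|\lambda|\im\lambda\ge\gamma/8$. Hence
\[
|\lambda||1-z^2|\ge|\lambda|\big(1-e^{-4L\im\lambda}\big)\ge C^{-1}\gamma^{1/2},
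\]
and therefore
\begin{equation}\label{F}
\|F_j-\cF h_j\|_\gamma\le C\gamma^{-1/2}H_\gamma.
\end{equation}
So $F_j$ lies in the Hardy space $H^2(\im\tau>\gamma_0)$. By the Paley--Wiener theorem, $F_j=\cF\varphi_j$ with $e^{-\gamma_0t}\varphi_j\in L^2(0,\infty)$.

By \eqref{Gamma}, $F_j(iy)=O(e^{-Ty+C\sqrt y})$ as $y\to+\infty$. Thus $\int_0^Te^{-yt}\varphi_j\,dt=O(e^{-(T-\eta)y})$ for every $\eta>0$. An integrable function with this property vanishes almost everywhere on $(0,T)$ \cite[Appendix 2]{Simon}. Plancherel's theorem and \eqref{F} now give $H_\gamma\le C\gamma^{-1/2}H_\gamma$. For large $\gamma$ this forces $h_0=h_L=0$.
\end{proof}

\subsection{The Dirichlet problem}

\begin{theorem}\label{main}
Let $n\ge1$, and let $\dd$ be a datum of any size, with lifespan $T^*$.
\begin{enumerate}
\item If $T^*<\infty$, then
\begin{equation}\label{crit}
\int_0^{T^*}\big(|q_x(0,t)|^2+|q_x(L,t)|^2\big)\,dt=\infty.
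\end{equation}
\item Let $\dd$ be regular and $0<T<\infty$. The global relation on $[0,T]$ has a solution $(g_1,f_1)\in H^1(0,T)$ if and only if $T<T^*$. This solution is unique and equals $(q_x(0,\cdot),q_x(L,\cdot))$. With it, \eqref{c} and Theorem \ref{RH} give $q$ on $[0,L)\times[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Suppose the integral is finite. Then the boundary vector $h$ belongs to $L^2(0,T^*)$, and the functions $h1_{[0,T]}$ with $T\le T^*$ form a compact set. Apply Lemma \ref{bound} to the restrictions of $q$ to $[0,T]$, $T<T^*$. It bounds $\|q(t)\|_{H^1}$ on $[0,T^*)$, which contradicts Proposition \ref{lwp}(a).

2. Let $T<T^*$. The Neumann values lie in $H^1(0,T)$ by Proposition \ref{lwp}(d). They satisfy \eqref{GR} by \eqref{mono} and Lemma \ref{Y}. Uniqueness is Lemma \ref{unique}.

Now suppose that the global relation has a solution in $H^1(0,T)$ with $T\ge T^*$. By Lemma \ref{unique}, it agrees with the Neumann values on $[0,T']$ for every $T'<T^*$. These values then lie in $L^2(0,T^*)$, which contradicts \eqref{crit}.
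\end{proof}

\subsection{Effective characterizations}

In \cite{LF,ZXF} the data and the Neumann values are expanded formally in a small parameter. The next theorem justifies this expansion. It also shows that convergence of the boundary series alone guarantees that the solution exists.

\begin{theorem}\label{series}
Let $\varepsilon\mapsto\dd(\varepsilon)\in\cD_T$ be real analytic on $\R$, with $T^*(\dd(0))>T$. For example, one may take $\dd(\varepsilon)=\varepsilon\dd$ with any $\dd$ and any $T$. Then the Taylor series
\begin{equation}\label{ser}
\sum_{j\ge0}\varepsilon^j\big(g_1^{(j)},f_1^{(j)}\big)
\end{equation}
of the Neumann values has a radius of convergence $R_T>0$ in $L^2(0,T)$. For every real $\varepsilon$ with $|\varepsilon|<R_T$, one has $T^*(\dd(\varepsilon))>T$, and \eqref{ser} equals the Neumann values of the solution.
\end{theorem}

\begin{proof}
Let $(\varepsilon_-,\varepsilon_+)$ be the component of $0$ in the open set $\{\varepsilon:T^*(\dd(\varepsilon))>T\}$. By Proposition \ref{lwp}(b), the Neumann values are real analytic there. So $R_T>0$, and they equal \eqref{ser} on $(\varepsilon_-,\varepsilon_+)\cap(-R_T,R_T)$.

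Suppose $\varepsilon_+<R_T$. The sum of the series is continuous on $[0,\varepsilon_+]$. Hence the solutions with $0\le\varepsilon<\varepsilon_+$ satisfy the hypotheses of Lemma \ref{bound}, and they are uniformly bounded in $C([0,T];H^1)$. By continuous dependence, the solution for $\varepsilon_+$ obeys the same bound for as long as it exists within $[0,T]$. Thus $T^*(\dd(\varepsilon_+))>T$, a contradiction. In the same way $\varepsilon_-\le-R_T$.
\end{proof}

\subsection{The lifespan}

It remains to see when $T^*$ is finite. In the next theorem, part 1 is the vector version of the virial argument of \cite{Tan,Wu}. Part 2 for mass strictly below $2\pi$ is the classical bound of \cite{HO1}. The new points are the endpoint $2\pi$, where we use an inequality of Banica's type \cite{Ban}, and part 3.

\begin{theorem}\label{life}
\begin{enumerate}
\item If $g_0=f_0=0$ and $E<0$, then $T^*<\infty$. Such data $q_0\in C_c^\infty(0,L)$ exist for every value of $\|q_0\|_2^2$ greater than $2\pi$.
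\item If $g_0=f_0=0$ and $\|q_0\|_2^2\le2\pi$, then $T^*=\infty$.
\item There are $g_0,f_0\in C_c^\infty(0,\infty)$ such that the datum $(0,g_0,f_0)$ has $T^*<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the sharp inequality \cite{We}
\begin{equation}\label{GN}
\tfrac1{16}\|u\|_6^6\le\big(\|u\|_2^2/2\pi\big)^2\|u_x\|_2^2,\qquad u\in H^1(\R).
\end{equation}
Its nonzero optimizers are multiples of translates and dilates of $\operatorname{sech}^{1/2}$.

1. For zero boundary data, mass and energy are conserved. Put $y=L-x$ and $\mathcal J=-\int_0^LyP\,dx$. At the endpoints, $\rho_x=0$ and $2\cE-\frac12\rho_{xx}=|q_x|^2$. So \eqref{cons} gives
\begin{equation}\label{vir}
\mathcal J'=2E-L|g_1|^2,\qquad\frac d{dt}\int_0^Ly^2\rho\,dx=4\mathcal J-\int_0^Ly\rho^2\,dx.
\end{equation}
The integrated identities extend from $q_0\in C_c^\infty$ to $q_0\in H^1_0$ by Proposition \ref{lwp}. Hence $0\le\int y^2\rho\,dx\le C+Ct+4Et^2$, and $E<0$ forces $T^*<\infty$.

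For the examples, note that
\begin{equation}\label{Esq}
\cE=\big|q_x-\tfrac i4\rho q\big|^2-\tfrac1{16}\rho^3.
\end{equation}
By sharpness of \eqref{GN}, density and scaling, for each mass above $2\pi$ there is a real $u\in C_c^\infty(0,L)$ of that mass with $\|u_x\|_2^2<\frac1{16}\|u\|_6^6$. Take $q_0=u\exp(\frac i4\int_0^xu^2)(1,0,\dots,0)$.

2. Put $u=|q|$ and $\vartheta=p-\frac14\rho^2$. By \eqref{Esq} and the Cauchy--Schwarz inequality, $\cE\ge u_x^2+\vartheta^2/\rho-\frac1{16}u^6$, where the quotient is read as $0$ if $\rho=0$. Then \eqref{GN} gives
\[
\int_0^L\frac{\vartheta^2}\rho\,dx\le E,\qquad\|u_x\|_2^2-\tfrac1{16}\|u\|_6^6\le E.
\]
Since $P=\vartheta-\frac14u^4$, the first identity in \eqref{vir} yields
\begin{equation}\label{tight}
\int_0^Lyu^4\,dx\le4\mathcal J+4L(2\pi E)^{1/2}\le C(1+t).
\end{equation}

Suppose $T^*<\infty$. By \eqref{Esq} and \eqref{GN}, $N(t)=\|u_x\|_2\to\infty$ as $t\uparrow T^*$. Let $v^t(z)=N^{-1/2}u(L-z/N,t)$, extended by zero to $\R$. Then
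\[
\|v^t\|_2^2\le2\pi,\qquad\|v^t_z\|_2=1,\qquad\|v^t\|_6^6\to16,\qquad\int_0^\infty z\,(v^t)^4\,dz\le C,
\]
the last bound by \eqref{tight}. That bound makes the tails uniformly small in $L^6$. So along a sequence, $v^t$ converges weakly in $H^1$ and strongly in $L^6$. The limit is a nonzero optimizer of \eqref{GN} that vanishes for $z\le0$. This is impossible.

3. We send in a soliton of negative energy and then close the boundary. It is enough to take $n=1$. For $N>0$, equation \eqref{GI} has the solitary wave (compare \cite{CO})
\[
q^s=\rho^{1/2}\exp\Big(iN^2t+\tfrac i2N\xi+\tfrac i4\int_{-\infty}^\xi\rho\Big),\qquad
\rho=\frac{3N}{\cosh(\sqrt3N\xi)-\frac12},
\]
where $\xi=x-\frac L2-Nt$. For it, $P=\frac12N\rho-\frac14\rho^2=(\log\rho)''$, so $\int_\R P=-2\sqrt3N$. The second law in \eqref{cons} gives $2\cE=NP+\frac12\rho''$. Hence $\int_\R\cE=-\sqrt3N^2$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. Put $\theta=N^{-9}$. The datum of $q^s$ on $[0,\theta]$ has norm $O(N)$. Multiplying its boundary values by $\chi(t/\theta)$ changes it by $O(e^{-N/C})$. For large $N$, Proposition \ref{lwp}(c) gives a solution $q^c$ on $(-\infty,\theta]$ with these modified boundary values. It equals $q^s$ for $t\le\theta/3$, it vanishes at the endpoints for $t\ge2\theta/3$, and its energy at time $\theta$ is $-\sqrt3N^2+o(1)$. Fix $N$ so large that this energy is negative and $a:=\frac{\sqrt3}2N^2>\log C_0$.

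For a large integer $l$, let $q^l$ start from zero at $t=-l$. Give it the boundary values of $q^c$ multiplied by $1-\chi(t+l)$, and zero boundary values for $t\ge\theta$. The datum of $q^s$ on $[-j,-j+1]$ has norm $O(e^{-aj})$. By Proposition \ref{lwp}(c), $\|(q^l-q^s)(-l+1)\|_{H^1}\le Ce^{-al}$.

Fix $l_0\ge1$ so that these soliton data have norm at most $1/(2C_0)$ for $j>l_0$. On each later unit interval up to time $-l_0$, the boundary values of $q^l$ and $q^s$ agree. By induction and Proposition \ref{lwp}(c), their difference grows by a factor of at most $C_0$ on each. Thus
\[
\|(q^l-q^s)(-l_0)\|_{H^1}\le C(C_0e^{-a})^l\to0.
\]
By Proposition \ref{lwp}(b), for large $l$ the solution $q^l$ exists up to time $\theta$ and has negative energy there. It blows up by part 1. A translation in time finishes the proof.
\end{proof}

\begin{remark}
The datum $\dd$ in part 3 is regular and has $q_0=0$. For every $T\ge T^*$, its global relation has no solution in $H^1(0,T)$, and the series \eqref{ser} for $\varepsilon\dd$ has $0<R_T\le1$. Solvability to all orders in $\varepsilon$ therefore does not imply solvability.
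\end{remark}

\appendix
\section{The local theory}

We prove Proposition \ref{lwp}. The scaling $q\mapsto a^{1/2}q(ax,a^2t)$ lets us take $L=\pi$. Let $T\le1$; constants do not depend on $T$. Related linear estimates on an interval are in \cite{BSZ}. Write $y_j=\int_0^\pi y\cos jx\,dx$ and
\[
\|y\|_W=\|y\|_{L^\infty_tL^2_x}+\|y\|_{L^4_{x,t}}+\|y(0,\cdot)\|_2+\|y(\pi,\cdot)\|_2.
\]

\begin{lemma}\label{lin}
Suppose $y_j'+ij^2y_j=R_j+\beta_0(t)+(-1)^j\beta_1(t)$ for $j\ge0$, where $y|_{t=0}$, $R$, $\beta_0$, $\beta_1$ are square integrable. Then the cosine series of $y$ converges in the norm $W$, and
\[
\|y\|_W\le C\big\|y|_{t=0}\big\|_2+CT^{1/4}\big(\|R\|_{L^2_{x,t}}+\|\beta_0\|_2+\|\beta_1\|_2\big).
\]
\end{lemma}

\begin{proof}
We estimate the partial sums uniformly. For the free part, use orthogonality and the inequality $\|\sum a_je^{i(jx-j^2t)}\|_{L^4(\mathbb T^2)}\le C\|a\|_{\ell^2}$ \cite{Bo}. Minkowski's inequality then handles $R$.

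For $\beta=\beta_0$ or $\beta_1$, Schur's test and the bound $\sum_l\min\{T,2|j^2-l^2|^{-1}\}\le CT^{1/2}$ give
\[
\sum_j\Big|\int_0^te^{ij^2s}\beta(s)\,ds\Big|^2\le CT^{1/2}\|\beta\|_2^2,\qquad t\le T.
\]
This is the $L^\infty L^2$ bound. It also gives the $L^4$ bound if the Duhamel integral is taken over all of $[0,T]$. By the Christ--Kiselev lemma \cite{CK}, an integral operator bounded from $L^2_t$ to $L^4_tL^4_x$ remains so, with comparable norm, when it is restricted to $s<t$.

For the traces, multiply by $e^{-t/T}$ and apply Plancherel's theorem in $t$. The multiplier is at most
\[
C\sum_j\big|T^{-1}+i(\xi+j^2)\big|^{-1}\le C\sum_j\big(T^{-1}+(j-|\xi|^{1/2})^2\big)^{-1}\le CT^{1/2}.
\]
Finally, $y_j=O(j^{-2})$ uniformly in $t$ when all the inputs are smooth. Convergence in general follows by density.
\end{proof}

Consider $\cL u=F$ with smooth $F$ and a smooth datum $\dd$. Write $u=\ell+z$, where $\ell$ is affine in $x$ and takes the boundary values, and $z$ is a sine series. The cosine coefficients of $z_x$ solve the system of Lemma \ref{lin} with forcing
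\[
j\int_0^\pi(F-\ell_t)\sin jx\,dx=\big((F-\ell_t)_x\big)_j-\big[(F-\ell_t)\cos jx\big]_0^\pi.
\]
So the partial sums converge in $X_T$, and
\begin{equation}\label{linest}
\|u\|_{X_T}\le C\|\dd\|_{\cD_T}+CT^{1/2}\|F\|_{L^\infty_tH^1_x}.
\end{equation}
This covers the data and the quintic term. For the cubic term we use a multilinear form of the passage from $q_x$ to $r$.

\begin{lemma}\label{cubic}
Let $u_1,u_2,u_3$ be smooth scalar functions, and let $\cL z=F:=u_1u_2\bar u_{3x}$ with zero datum. Then $\|z\|_{X_T}\le CT^{1/4}\prod_i\|u_i\|_{X_T}$.
\end{lemma}

\begin{proof}
Normalize $\|u_i\|_{X_T}=1$. Then $\|F\|_{L^2_{x,t}}\le CT^{1/2}$, so it suffices to bound $\|z_x\|_W$. Put $\Theta=u_1u_2\bar u_3$. The product rule gives $\cL\Theta=R-2iF_x$, where
\[
R=(\cL u_1)u_2\bar u_3+u_1(\cL u_2)\bar u_3+u_1u_2\overline{\cL u_3}-2iu_{1x}u_{2x}\bar u_3,\qquad\|R\|_{L^2_{x,t}}\le C.
\]
Testing against $\cos jx$, we find
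\[
j\int_0^\pi F\sin jx\,dx=\tfrac i2\big(\Theta_j'+ij^2\Theta_j-R_j\big)+\tfrac12\big[(\Theta_x-2F)\cos jx\big]_0^\pi.
\]
Let $\Theta^0$ have cosine coefficients $e^{-ij^2t}\Theta_j(0)$. Then $z_x=\frac i2(\Theta-\Theta^0)+y$, and $\|y\|_W\le CT^{1/4}$ by Lemma \ref{lin}.

Both $\Theta$ and $\Theta^0$ are bounded in $L^\infty_tH^1_x$. So their $L^4$ norms and trace norms are $O(T^{1/4})$. Also $\|\Theta^0(t)-\Theta(0)\|_2\le Ct^{1/2}$. Finally, integration by parts gives
\[
\frac d{dt}\|u_i(t)-u_i(0)\|_2^2\le C\big(1+|u_{ix}(0,t)|+|u_{ix}(\pi,t)|+\|\cL u_i(t)\|_2\big).
\]
Hence $\|\Theta(t)-\Theta(0)\|_2\le Ct^{1/4}$, which completes the estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lwp}]
By density, \eqref{linest} and Lemma \ref{cubic} define bounded real multilinear maps. The linear problem has at most one solution, as its sine coefficients show. So the Dirichlet problem in $X_T$ is equivalent to
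\[
q=\mathcal B_1\dd+\mathcal B_3(q,q,q)+\mathcal B_5(q,\dots,q),
\]
where $\|\mathcal B_1\|\le C$, $\|\mathcal B_3\|\le CT^{1/4}$ and $\|\mathcal B_5\|\le CT^{1/2}$. The contraction principle gives (c). Applied on short intervals, it also gives uniqueness. The analytic implicit function theorem gives local analyticity. Solutions on overlapping time intervals are joined by a partition of unity in $t$. Iterating the local result gives (a) and (b).

For (d), smooth data are dense, and $g_0'(0)$, $f_0'(0)$ can be prescribed by changes that are small in $H^1$. Let $\dd$ be regular and put $\tilde q=q_0+t(iq_0''+\cN(q_0))$. Then $\cL\tilde q-\cN(\tilde q)=O(t)$ in $H^1$, and the datum of $\tilde q$ differs from $\dd$ by $O(\theta^{3/2})$ in $\cD_\theta$. The estimates above give $\|q-\tilde q\|_{X_\theta}=O(\theta^{3/2})$. Hence $\|q(\theta)-q_0\|_{H^1}=O(\theta)$.

The datum of $q(\cdot,\cdot+\theta)$ is therefore within $O(\theta)$ of $\dd$ in $\cD_T$. By (b), $\|q(\cdot,\cdot+\theta)-q\|_{X_T}=O(\theta)$. This gives $q_t\in L^\infty_tH^1_x$ and $g_1,f_1\in H^1(0,T)$. Using \eqref{GI} twice gives $q\in L^\infty_tH^3_x$.
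\end{proof}

\end{document}
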